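# Representations of a Three-Generator Quadratic Algebra and Asymmetric Diffusion with Reactions and Open Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the quadratic algebra of the open exclusion process by replacing its scalar cancellation term with a third, non-commuting generator. Among two-state nearest-neighbour models with a nonlinear density equation, we find all those for which the extended algebra passes the cubic consistency test. They are partially asymmetric diffusion and one further family. The basic member of this family is totally asymmetric diffusion with coagulation $11\to01$ and birth $00\to01$, both at rate $\varepsilon$. We construct its Fock representation for arbitrary injection and extraction at both ends, and obtain the stationary state, the density profile and all correlation functions for every length $L$. The bulk two-point function is a sum over zeros of a Bessel function, and the correlation length grows as $\varepsilon^{-2/3}$. For $\varepsilon\sim1/L$ we derive the phase diagram and the shape of the localized shock.

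*PACS numbers:* 05.40.-a, 05.60.-k, 02.50.Ey

## I. Introduction

Much of what is known exactly about one-dimensional systems driven through their boundaries rests on the Ansatz of Derrida, Evans, Hakim and Pasquier (DEHP) [1]. It expresses the stationary weights as vacuum averages in a quadratic algebra with two generators. Sandow [2] used it to find the current for partially asymmetric diffusion. Essler and Rittenberg [3] studied the Fock representations of the general two-generator algebra, and computed density profiles and correlation functions on a hypersurface of the parameter space. The finite-dimensional representations were then obtained explicitly [4], and Askey–Wilson polynomials removed the restriction on the parameters [5,6].

The situation is different when particles react in the bulk. In [3] the Ansatz was applied to the general model with twelve rates. Only one-dimensional representations were found, and the existence of larger ones was left open. With two auxiliary matrices a formal solution always exists, but constructing it is as hard as the original problem [7]. Explicit solutions are known at free-fermion points [8,9], for finite-dimensional representations with constrained rates [10], and for models whose correlation hierarchy closes [11,12]. A three-state model on a ring was solved in [13]. For asymmetric diffusion with attachment and detachment (Langmuir kinetics), the phase diagram was obtained from mean-field and domain-wall arguments [14,15].

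In this paper we use one auxiliary matrix. This leads to the model

$$
10\to01\ \ (\text{rate }1),\qquad 11\to01\ \ (\text{rate }\varepsilon),\qquad 00\to01\ \ (\text{rate }\varepsilon). \tag{1}
$$

Particles are injected and extracted at rates $\alpha,\gamma$ on site $1$ and at rates $\delta,\beta$ on site $L$. We solve this model with no constraint relating the five parameters. To our knowledge it is new. Its density equation is that of the Langmuir model with equal attachment and detachment rates.

Section II contains the Fock representation, and section III shows that it gives the stationary state. In section IV we classify the twelve-rate models, and find that the Ansatz extends to a family in which all twelve rates can be positive. Correlation functions are computed for finite chains in section V and in the bulk in section VI. Section VII treats weak reactions. Three derivations are placed in appendices.

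## II. Fock Representations of the Algebra

We assume $0<\varepsilon<1$, $\alpha,\beta>0$ and $\gamma,\delta\ge0$, and write $p=1-\varepsilon$. The relations to be represented are

$$
DE=DX+XE,\qquad XD-DX=\varepsilon D^2,\qquad EX-XE=\varepsilon E^2, \tag{2}
$$

$$
\langle W|(\alpha E-\gamma D-X)=0,\qquad(\beta D-\delta E-X)|V\rangle=0. \tag{3}
$$

For $\varepsilon=0$ and $X=1$ they reduce to the algebra of totally asymmetric diffusion [1].

On $L^2(0,\infty)$ let $X$ be multiplication by $e^{-\varepsilon t}$, and let $C=D+E$ have the kernel

$$
C(t,t')=\exp\left(-\tfrac12|t-t'|-\varepsilon\min(t,t')\right). \tag{4}
$$

We take $D$ to be the part of this kernel with $t<t'$, and $E=D^T$ the part with $t>t'$. Both are Hilbert–Schmidt operators. Elementary integrals give

$$
DE(t,t')=e^{-\varepsilon(t+t')-|t-t'|/2},\qquad \varepsilon D^2(t,t')=(e^{-\varepsilon t}-e^{-\varepsilon t'})D(t,t').
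$$

These two identities and the transpose of the second are the relations (2).

On the exponentials $e_b(t)=e^{(1/2-b)t}$, $b>0$, the generators act by

$$
Xe_b=e_{b+\varepsilon},\qquad De_b=\frac{e_{b+\varepsilon}}{b},\qquad Ee_b=\frac{e_{b+\varepsilon}-e_1}{p-b}, \tag{5}
$$

with a limit understood at $b=p$. Let $a_-\le a_+$ and $b_-\le b_+$ be the roots of

$$
a^2-(p+\alpha+\gamma)a+p\alpha=0,\qquad b^2-(p+\beta+\delta)b+p\beta=0 .
$$

They are positive, and $p$ lies between the two roots of each pair. We set

$$
W=w_-e_{a_-}+w_+e_{a_+},\quad V=v_-e_{b_-}+v_+e_{b_+},\qquad
w_\pm=\frac{|a_\pm-p|}{a_+-a_-},\quad v_\pm=\frac{|b_\pm-p|}{b_+-b_-}. \tag{6}
$$

For $\gamma=0$ this means $W=e_\alpha$, and for $\delta=0$ it means $V=e_\beta$. When (5) is inserted into the second condition (3), the terms $e_{b_\pm+\varepsilon}$ vanish by the quadratic equation, and the terms $e_1$ cancel by the choice of $v_\pm$. The first condition follows by transposition.

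We now evaluate vacuum averages. Put $A_1=D$ and $A_0=E$. Then $\langle e_a|A_{\tau_1}\cdots A_{\tau_L}|e_b\rangle$ is an integral over positive heights $t_0,\dots,t_L$, in which the step $s_k=t_k-t_{k-1}$ is positive if $\tau_k=1$ and negative if $\tau_k=0$. Define

$$
a_k=a+(k-1)\varepsilon,\qquad b_k=b+(L-k)\varepsilon,\qquad\theta=\theta_{ab}=a+b+L\varepsilon-1,
$$

and let $S_m=s_1+\dots+s_m$ and $s^-=\max(-s,0)$. The integrand equals

$$
\exp\Big(-\theta t_0-\sum_k(b_ks_k+ps_k^-)\Big).
$$

For $\theta>0$ we integrate over $t_0>-\min_mS_m$ and obtain

$$
\langle e_a|A_{\tau_1}\cdots A_{\tau_L}|e_b\rangle=\frac{F_{ab}(\tau)}{\theta},\qquad
F_{ab}(\tau)=\int_{\text{signs }\tau}F(s)\,ds, \tag{7}
$$

$$
F(s)=\exp\Big(-\sum_{k=1}^L(b_ks_k+p\,s_k^-)+\theta\min_{0\le m\le L}S_m\Big). \tag{8}
$$

Random walk descriptions are known for the conserving model [16]. The integration over the overall height is borrowed from [17].

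The integral $F_{ab}$ converges for all $a,b>0$, whatever the sign of $\theta$. To see this, let $M$ be the position of the minimum in (8), and measure heights from that minimum. The region $M=m$ gives the original integral with $t_m=0$, which factorizes. Hence

$$
N_L(a,b):=\sum_\tau F_{ab}(\tau)=\sum_{m=0}^LU_m(a)U_{L-m}(b),\qquad U_k(b):=(C^ke_b)(0). \tag{9}
$$

Each $U_k(b)$ is finite, because direct integration gives

$$
Ce_b\le\text{const}\cdot e_{b'}\qquad\text{for }0<b'<\min(b+\varepsilon,1). \tag{10}
$$

The vacuum averages between $W$ and $V$ are therefore

$$
\Psi(\tau)=\sum_{i,j=\pm}w_iv_j\,\frac{F_{a_ib_j}(\tau)}{\theta_{a_ib_j}} . \tag{11}
$$

Only $\theta_{a_-b_-}$ can fail to be positive. If it is negative we take (11) as the definition of $\Psi$, and if it vanishes we put $\Psi=F_{a_-b_-}$.

## III. The Master Equation and the DEHP Ansatz

Insert the weights $\langle W|A_{\tau_1}\cdots A_{\tau_L}|V\rangle$ into the master equation of model (1). A bond in the state $11$, $00$, $10$ or $01$ contributes, respectively,

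$$
-\varepsilon D^2,\qquad-\varepsilon E^2,\qquad-DE,\qquad DE+\varepsilon D^2+\varepsilon E^2 .
$$

By (2), each of these equals

$$
\bar A_{\tau_k}A_{\tau_{k+1}}-A_{\tau_k}\bar A_{\tau_{k+1}},\qquad\bar A_0=X,\quad\bar A_1=-X. \tag{12}
$$

The sum over bonds telescopes, and by (3) the two remaining terms cancel the boundary contributions. This mechanism is that of [1], in the operator form used in [8].

The argument applies directly when $a_-,b_->\frac12$, so that $W,V\in L^2$. In Appendix A we extend it to all parameters and show that $\Psi\ne0$. Since the chain is irreducible, we obtain our first result.

*For every $L$, every $0<\varepsilon<1$ and all boundary rates $\alpha,\beta>0$, $\gamma,\delta\ge0$, the stationary distribution of model (1) is*

$$
P_L(\tau)=\Psi(\tau)\Big/\sum_{\tau'}\Psi(\tau'). \tag{13}
$$

For $\gamma=\delta=0$ the occupation numbers are thus the signs of the steps of a walk with weight (8), where $a=\alpha$ and $b=\beta$. For example, for $L=2$ the weights of $00,01,10,11$ are

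$$
\frac1{\alpha(\alpha+\varepsilon)},\qquad\frac1{\alpha\beta},\qquad\frac1{\alpha+\varepsilon}+\frac1{\beta+\varepsilon},\qquad\frac1{\beta(\beta+\varepsilon)} .
$$

## IV. Further Applications of the Ansatz

Let $\mathcal G$ be the generator of an arbitrary two-site process with twelve rates. It acts on functions of $x=\tau_k$ and $y=\tau_{k+1}$, and is specified by three polynomials, affine in each variable:

$$
g_1=\mathcal Gx,\qquad g_2=\mathcal Gy,\qquad g_3=\mathcal G(xy).
$$

Write $\hat g$ for the result of replacing $1,x,y,xy$ by $C^2,DC,CD,D^2$. The requirement that the bond terms have the form (12) becomes

$$
r_1:=XC+\hat g_1=0,\qquad r_2:=CX-\hat g_2=0,\qquad r_3:=DX-XD-\hat g_3=0. \tag{14}
$$

The case $X=1$ is the one considered in [3].

Two changes of generators preserve the form of (14):

- The shift $x\to x-\rho$, $y\to y-\rho$ replaces $D$ by $D-\rho C$.
- Adding a telescoping term $K\otimes1-1\otimes K$ to $\mathcal G$, with $K1=0$, adds a linear form in $C,D$ to $X$. It alters the dynamics only at the boundaries.

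The DEHP method works because its algebra has as many independent words as a polynomial ring, so that each boundary condition can remove one generator. We impose the first nontrivial consequence of this property, as is done for diffusion algebras [18]. We call (14) *consistent* if the words of length three span at least ten dimensions, the number of cubic monomials in three variables.

If neither $g_1$ nor $g_2$ contains $xy$, the correlation functions obey closed linear equations [19]. We set this case aside and call the other models *nonlinear*. Appendix B proves the following classification.

*A nonlinear model is consistent if and only if it is partially asymmetric diffusion or, up to a shift and a telescoping term,*

$$
g_1=-J-f(x+\mu),\qquad g_2=J-f(y-\mu),\qquad g_3=-f(xy+\mu^2), \tag{15}
$$

*where $J=\kappa(\mu+x)(\mu-y)$ and $\kappa f\neq0$.*

For $\mu\ne0$, the variable $\tilde\tau=(x+\mu)/2\mu$ turns (15) into the generator of model (1), with hopping rate $2\mu\kappa+f$ and reaction rate $f$. This is a similarity transformation, and in general it changes the physical process. At $\kappa=\mu=0$ and $0<\rho<1$, each bond is resampled at rate $f$ from the product measure of density $\rho$. By continuity, *all twelve rates are positive* when $\kappa$ and $\mu$ are small.

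*Every model (15) has a stationary vector of the form given by the Ansatz, for every $L$ and all boundary rates.* Indeed, vacuum averages of words of length $L$ are the solutions of a homogeneous linear system. Its coefficients are polynomials in $\kappa,\mu,f,\rho$ and the boundary rates. Section II supplies a nonzero solution on an open set of these parameters. All maximal minors of the system therefore vanish identically, and a nonzero solution always exists.

This solution cannot vanish on all words free of $X$. The relations (14) move any $X$ to the left end, where the boundary condition removes it. By section III, its restriction to words in $D$ and $E$ is a nonzero stationary vector.

Thus the general reaction-diffusion problem posed in [3] has nontrivial solutions once one auxiliary matrix is admitted. The classification also shows that model (1) has no consistent extension obtained by adding backward hopping.

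## V. Correlation Functions on a Finite Chain

By (11), the general state is a linear combination of four states with $\gamma=\delta=0$ and $(\alpha,\beta)=(a_i,b_j)$. The coefficients are proportional to $w_iv_jN_L(a_i,b_j)/\theta_{a_ib_j}$. It therefore suffices to treat $\gamma=\delta=0$, $a=\alpha$, $b=\beta$.

Since $C(t,0)=e_1(t)$, we have $U_{k+1}(b)=\langle e_1|C^k|e_b\rangle$. Equations (7) and (9) then give

$$
(b+k\varepsilon)\,U_{k+1}(b)=\sum_{m=0}^kU_m(1)\,U_{k-m}(b),\qquad U_0=1 . \tag{16}
$$

This determines all the $U_k$. For $\varepsilon=0$ and $b=1$ it is the Catalan recursion. The position $M$ of the minimum has the law

$$
\pi_m=\frac{U_m(\alpha)\,U_{L-m}(\beta)}{N_L},\qquad N_L=N_L(\alpha,\beta). \tag{17}
$$

We write $\pi(<k)$ and $\pi(\ge k)$ for its partial sums.

The weight (8) is locally Lipschitz and integrable, and

$$
\partial_{s_k}\ln F=-b_k+p(1-\tau_k)+\theta\,\mathbf 1_{M\ge k}.
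$$

Let $\Phi$ be a function of $\tau_1,\dots,\tau_{k-1}$. It does not depend on $s_k$, so $\int\Phi\,\partial_{s_k}F\,ds=0$.

Conditionally on $M=m\ge1$, the last kernel before the minimum is $e_1(t_{m-1})$. The first $m-1$ sites then have the stationary law of a chain of that length with $\beta=1$. Combining these two facts gives

$$
p\,\langle\Phi\,\tau_k\rangle_{L,\beta}=(p-b_k)\langle\Phi\rangle_{L,\beta}+\theta\sum_{m=k}^L\pi_m\,\langle\Phi\rangle_{m-1,1}. \tag{18}
$$

Each application removes one occupation number, so (18) determines *all* correlation functions.

Taking $\Phi=1$ and using $p-b_k=a_k-\theta$, we obtain the density profile

$$
\boxed{\;p\,\langle\tau_k\rangle=\alpha+(k-1)\varepsilon-\theta\,\pi(<k)\;} \tag{19}
$$

For the shorter chain in (18), the same formula reads

$$
p\,\langle\tau_k\rangle_{m-1,1}=a_k-\frac{1}{U_m(\alpha)}\sum_{n<k}U_n(\alpha)U_{m-n-1}(1).
$$

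Inserting this into (18) gives, for $k<l$,

$$
p^2\langle\tau_k\tau_l\rangle_{\rm conn}=\theta^2\pi(<k)\,\pi(\ge l)-\frac{\theta}{N_L}\sum_{n=0}^{k-1}\sum_{m=l}^LU_n(\alpha)\,U_{m-n-1}(1)\,U_{L-m}(\beta). \tag{20}
$$

The first term is the covariance produced by a step located at $M$. For uniformly distributed $M$ it has the form $x(1-y)$ found on the coexistence line in [3]. On the surface $\theta=0$, (8) factorizes, and the state is a product measure with the *linear* profile $a_k/p$.

## VI. Correlation Functions in the Bulk

We now keep $\varepsilon$ fixed, allow all four boundary rates, and let $L\to\infty$. Kernels like (4) are familiar from interfaces in a linear potential, where Bessel and Airy functions also appear [20].

Put $\nu=1/\varepsilon$. The formula

$$
C(t,t')=e^{-(t+t')/2}\Big(1+\int_0^{\min(t,t')}pe^{pu}\,du\Big)
$$

shows that $C$ is a strictly positive operator of trace $\nu$. With $(\nu)_n$ the rising factorial, consider

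$$
\psi=\sum_{n\ge0}\frac{(-z)^n}{n!\,(\nu)_n}\,e_{1+n\varepsilon}.
$$

The series converges in $L^2$, and (5) gives

$$
C\psi=\frac{\nu(\nu-1)}{z}\Big[\psi-{}_0F_1(\nu-1;-z)\,e_1\Big].
$$

Let $j_1<j_2<\cdots$ be the positive zeros of the Bessel function $J_{\nu-2}$. The hypergeometric function vanishes at $z=j_n^2/4$, so $C$ has the eigenvalues

$$
\lambda_n=\frac{4\nu(\nu-1)}{j_n^2}. \tag{21}
$$

Rayleigh's formula $\sum_nj_n^{-2}=1/[4(\nu-1)]$ [21] gives $\sum_n\lambda_n=\operatorname{tr}C$. Hence (21) is the complete set of eigenvalues, and each is simple.

To find $D$ in the orthonormal eigenbasis $\psi_n$, we use one more elementary integral,

$$
(1-2\varepsilon)ED=XD+EX-|e_1\rangle\langle e_1|.
$$

Together with (2) it yields

$$
p\,(DC-CD)+\varepsilon C^2=|e_1\rangle\langle e_1| . \tag{22}
$$

The diagonal elements of (22) give $\langle e_1|\psi_n\rangle=\sqrt\varepsilon\,\lambda_n$, after a choice of signs. The off-diagonal elements, and the relation $D+D^T=C$, then give

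$$
D_{nn}=\frac{\lambda_n}2,\qquad D_{mn}=\frac{\varepsilon}{p}\,\frac{\lambda_m\lambda_n}{\lambda_n-\lambda_m}\quad(m\ne n). \tag{23}
$$

For large $L$ all $\theta_{a_ib_j}$ are positive, so (11) is a convergent integral. By (10), the positive functions $C^kW$ and $C^kV$ lie in $L^2$ for large $k$. They overlap with $\psi_1$, which has constant sign by the Perron–Frobenius theorem. Far from both ends we may therefore replace the boundary vectors by $\psi_1$.

*For all boundary rates the bulk density is $\frac12$, and the connected two-point function at distance $r\ge1$ is*

$$
\boxed{\;G(r)=-\Big(\frac{\varepsilon}{1-\varepsilon}\Big)^2\sum_{n\ge2}\frac{\eta_n^{\,r+1}}{(1-\eta_n)^2},\qquad\eta_n=\Big(\frac{j_1}{j_n}\Big)^2\;} \tag{24}
$$

The bulk hopping current is $\frac14-G(1)$, and the correlation length is

$$
\zeta=\frac1{2\ln(j_2/j_1)} .
$$

Since (24) contains infinitely many distinct exponentials, the Hankel matrix $G(r+r')$ has infinite rank. No finite-dimensional representation can reproduce it.

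For small $\varepsilon$ let $-\omega_n$ be the zeros of the Airy function. For $\nu'=\nu-2>0$, Qu and Wong [22] proved

$$
0<j_n-\nu'-\omega_n(\nu'/2)^{1/3}<\tfrac3{20}\,\omega_n^2\,(2/\nu')^{1/3}.
$$

Thus $1-\eta_n\sim(2\varepsilon)^{2/3}(\omega_n-\omega_1)$ for each $n\geq2$. The same inequalities bound the $n$-th contribution to $\varepsilon^{-2/3}|G(r)|$ by a constant times $(\omega_n-\omega_1)^{-2}$, uniformly in $r\ge1$ and small $\varepsilon$. This is summable, since $\omega_n$ grows as $n^{2/3}$.

If $\varepsilon\to0$ with $(2\varepsilon)^{2/3}r\to u\ge0$, dominated convergence gives

$$
\varepsilon^{-2/3}G(r)\to-2^{-4/3}\sum_{n\ge2}\frac{e^{-(\omega_n-\omega_1)u}}{(\omega_n-\omega_1)^2},\qquad
\zeta\sim\frac{(2\varepsilon)^{-2/3}}{\omega_2-\omega_1}. \tag{25}
$$

The exponent agrees with the expectation that reactions cut off a dynamics with dynamical exponent $3/2$ at times of order $1/\varepsilon$.

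## VII. Weak Reactions and the Phase Diagram

In the bulk of model (1),

$$
\frac{d\langle\tau_k\rangle}{dt}=p\,\big\langle\tau_{k-1}(1-\tau_k)-\tau_k(1-\tau_{k+1})\big\rangle+\varepsilon\,(1-2\langle\tau_k\rangle),
$$

as for Langmuir kinetics with equal rates. Reactions and boundaries compete when $\varepsilon=\Omega/L$ with $\Omega>0$ fixed. We take $\gamma=\delta=0$, so that $\theta=\alpha+\beta+\Omega-1$, and define

$$
\rho_\alpha(x)=\alpha+\Omega x,\qquad\rho_\beta(x)=1-\beta-\Omega(1-x).
$$

In Appendix C we prove that the empirical density converges in probability to a profile $\rho(x)$ on $[0,1]$. There are two cases.

- **$\theta\ge0$.** The profile is continuous:
$$
\rho(x)=\operatorname{median}\{\rho_\alpha(x),\tfrac12,\rho_\beta(x)\}. \tag{26}
$$
For $\alpha,\beta<\frac12$ and $\theta>0$ it can contain a low-density region, a maximal-current plateau and a high-density region at the same time.

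- **$\theta<0$.** The profile equals $\rho_\alpha$ to the left of
$$
x_s=\frac12+\frac{\beta-\alpha}{2\Omega}
$$
and $\rho_\beta$ to the right. If $0<x_s<1$ there is a localized shock. For $k=x_sL+u\sigma\sqrt L+O(1)$,
$$
\langle\tau_k\rangle\to\frac{1+\theta}2+\frac{|\theta|}{\sqrt{2\pi}}\int_{-\infty}^ue^{-v^2/2}dv,\qquad\sigma^2=\frac{1-\theta^2}{8\Omega|\theta|}. \tag{27}
$$

The macroscopic profiles are those predicted for the Langmuir model in [14,15]. For model (1) they follow from the exact stationary state.

## VIII. Summary and Conclusion

One non-commuting auxiliary matrix suffices to carry the method of quadratic algebras over to a nonlinear model with bulk reactions. The stationary state (13) holds for unconstrained boundary rates. It gives the density profile (19), the two-point functions (20) and (24), and all higher correlations through (18). Among nonlinear two-state models, partially asymmetric diffusion and the family (15) are the only consistent cases.

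The classification concerns the cubic consistency of (14). It does not exclude special representations of other algebras, or solutions with two auxiliary matrices. In particular, we have not solved the usual Langmuir model, in which sites flip independently. We also do not know whether the time evolution of model (1) is integrable.

## Appendix A

Write $\theta_{ij}=\theta_{a_ib_j}$. Since $a_+,b_+\ge p$, the numbers $\theta_{+-},\theta_{-+},\theta_{++}$ are positive.

The exponent in (8) is affine in $(a,b,\varepsilon)$, and its integral is finite for $a,b>0$ and $0<\varepsilon<1$. Thus $F_{ab}(\tau)$ is a Laplace transform, analytic in this region. It follows that $\theta_{--}\Psi$ is analytic on the connected set $0<\varepsilon<1$, $\alpha,\beta,\gamma,\delta>0$.

By section III it is stationary on the open subset $a_-,b_->\frac12$. This subset is nonempty, since it contains the points with $\varepsilon<\frac12$ and $\alpha,\beta$ sufficiently large. Stationarity therefore holds everywhere, and it extends to $\gamma=0$ or $\delta=0$ by continuity.

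If $\theta_{--}\ge0$, then $\Psi$ is positive. Suppose $\theta_{--}<0$, and consider the empty configuration. There $M=L$, so $F_{ab}=\prod_{k=1}^La_k^{-1}$. Using $v_-+v_+=1$ and $v_-b_++v_+b_-=p$, we find

$$
\Psi(0,\dots,0)=\sum_{i=\pm}\frac{w_i}{\theta_{i-}\,\theta_{i+}\prod_{k=0}^{L-2}(a_i+k\varepsilon)} .
$$

Now $|\theta_{--}|<p-a_-$ and $\theta_{+-}>a_+-p$, so

$$
\frac{w_-}{|\theta_{--}|}>\frac1{a_+-a_-}>\frac{w_+}{\theta_{+-}} .
$$

The other factors in the denominator are smaller for $i=-$. The negative term dominates, and $\Psi\ne0$.

## Appendix B

There are 27 words of length three. Multiplying the $r_i$ by a generator gives nine independent relations on each side. Consistency is therefore equivalent to a nontrivial identity in the free algebra,

$$
\sum_i\ell_ir_i=\sum_ir_i\ell_i',
$$

with linear forms $\ell_i,\ell_i'$.

The terms containing $X$ twice show that $X$ occurs only in $\ell_2$ and $\ell_1'$, with a common coefficient $u$. Represent the $X$-free parts of $\ell_i,\ell_i'$ by affine functions $\phi_i,\phi_i'$, and use variables $x,y,z$ for the three positions. The terms with one $X$, in the first, last and middle position, give

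$$
\begin{aligned}
u\,g_2(y,z)&=y\phi_3'(z)-\phi_1'(z),\\
u\,g_1(x,y)&=\phi_2(x)+\phi_3(x)y,\\
\phi_1(x)-\phi_3(x)z&=\phi_2'(z)+x\phi_3'(z).
\end{aligned}\tag{B1}
$$

The terms without $X$ give

$$
(\phi_1g_1-\phi_2g_2-\phi_3g_3)(x;y,z)=(g_1\phi_1'-g_2\phi_2'-g_3\phi_3')(x,y;z). \tag{B2}
$$

On the left, $\phi_i$ is evaluated at $x$ and $g_i$ at $(y,z)$. On the right, $g_i$ is evaluated at $(x,y)$ and $\phi_i'$ at $z$.

If $u=0$, then (B1) leaves only $\phi_1=\phi_2'=\text{const}\neq0$. Equation (B2) becomes $g_1(y,z)+g_2(x,y)=0$, so the model is not nonlinear. We may thus take $u=1$.

By (B1), the coefficients of $xy$ in $g_1$ and $g_2$ are opposite. Call them $\kappa$ and $-\kappa$. Nonlinearity gives $\kappa\ne0$, and we divide $\mathcal G$ by $\kappa$. A shift makes the coefficient of $y$ in $g_1$ equal to that of $x$ in $g_2$. Call this common value $\mu$.

A telescoping term with $Kx=k(x)$ adds $k(x)$, $-k(y)$ and $k(x)y-xk(y)$ to $g_1$, $g_2$ and $g_3$. We use it to arrange

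$$
g_1=-J,\qquad g_2=J+h(y),\qquad J=(\mu+x)(\mu-y),
$$

with $h$ affine.

Put $\xi=\mu+x$ and $\chi=\mu-z$. The general solution of (B1) has one free constant $c$:

$$
(\phi_1,\phi_2,\phi_3)=(c+\mu\xi,\,-\mu\xi,\,\xi),\qquad(\phi_1',\phi_2',\phi_3')=(-\mu\chi-h(z),\,c+\mu\chi,\,\chi).
$$

Equation (B2) becomes

$$
\xi\big[yh(z)-g_3(y,z)+c(\mu-y)\big]+\chi\big[g_3(x,y)+\mu h(y)-c(\mu+y)\big]+c\,h(y)=0 .
$$

Setting $\xi=\chi=0$ gives $ch=0$. The two brackets must then equal $\chi\,d(y)$ and $-\xi\,d(y)$ for some affine function $d$. This gives two expressions for $g_3$, and equating them yields

$$
(\mu+x)\,[h(y)+d(y)-c]=(\mu-y)\,[d(x)-c].
$$

Hence $d(x)=c+f(\mu+x)$ for some constant $f$, and

$$
h(y)=-2fy,\qquad g_3=c(y-x)-2fxy-fJ,\qquad cf=0 . \tag{B3}
$$

Conversely, (B3) solves (B1) and (B2). Two cases remain.

- If $f\ne0$, then $c=0$. The telescoping term $k(x)=-f(\mu+x)$ brings (B3) to the form (15), once the unit of time is restored.

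- If $f=0$, both $g_1+g_2$ and $g_3$ are multiples of $x-y$. This property survives shifts and telescoping terms. In the original occupation variables, $\mathcal G(xy)$ and $\mathcal G((1-x)(1-y))$ are therefore multiples of $x-y$. They are nonnegative at both $10$ and $01$, so they vanish identically. No transition enters or leaves $00$ or $11$, and the model is partially asymmetric diffusion. Conversely, that model has $g_1+g_2=g_3=0$ and takes the form (B3) with $f=0$.

## Appendix C

We compare (8) with product measures, in the spirit of the variational formulas of [23]. For $0<r<p$, the function $e^{-(p-r)s-ps^-}$ has integral $p/[r(p-r)]$. After normalization it defines a step of *type $r$*. Such a step is positive with probability $r/p$, and its mean has the sign of $r-p/2$. All types used below stay bounded away from $0$ and $p$.

**The case $\theta\ge0$.** For $\theta=0$ the state is a product measure, and (26) is immediate. For $\theta>0$, let $Q$ be the law of independent steps of types

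$$
r_k=\operatorname{median}\{a_k,\,p/2,\,p-b_k\}.
$$

The sequence $(r_k-p+b_k)/\theta$ is nonincreasing and lies in $[0,1]$. It therefore equals $\sum_{m\ge k}\varpi_m$ for a probability distribution $\varpi$ on $\{0,\dots,L\}$. By (8), the law $P$ of the walk satisfies

$$
\frac{dP}{dQ}=\frac{e^{-\theta\Delta}}{\langle e^{-\theta\Delta}\rangle_Q},\qquad\Delta=\sum_m\varpi_mS_m-\min_mS_m\ge0 .
$$

If $\varpi_m>0$, then $r_k\le p/2$ for $k\le m$ and $r_k\ge p/2$ for $k>m$. So $m$ minimizes $\langle S_m\rangle_Q$. Doob's inequality gives

$$
\langle\Delta\rangle_Q\le\Big\langle\max_m|S_m-\langle S_m\rangle_Q|\Big\rangle_Q=O(\sqrt L).
$$

By Jensen's inequality, $P\le e^{O(\sqrt L)}Q$. Under $Q$ the $\tau_k$ are independent with means $r_k/p$. A fixed deviation of any smooth spatial average thus has probability exponentially small in $L$, by Hoeffding's inequality. This proves (26).

**The case $\theta<0$.** Let $Q_m$ be the law of independent steps of type $a_k$ for $k\le m$ and type $p-b_k$ for $k>m$. Let $Z_m$ be its normalization. Equation (8) states that $F=\max_mZ_mQ_m$, as densities. Therefore

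$$
P\le\sum_m\frac{Z_m}{\max_nZ_n}\,Q_m,\qquad\pi_m\propto Z_m\,Q_m(M=m). \tag{C1}
$$

The normalizations satisfy

$$
\frac{Z_m}{Z_{m-1}}=\frac{b_m(p-b_m)}{a_m(p-a_m)}=1+\frac{2\Omega|\theta|}{a_m(p-a_m)}\Big(x_s-\frac{m-\frac12}L\Big). \tag{C2}
$$

This ratio stays in a compact subset of $(0,\infty)$. Its logarithm is thus comparable to the last bracket and has the same sign. Summing, we get

$$
\frac{Z_m}{\max_nZ_n}\le\text{const}\cdot e^{-c(m-m_*)^2/L}, \tag{C3}
$$

where $c>0$ and $m_*$ is the point of $[0,L]$ nearest to $x_sL$. Together with (C1) and Hoeffding's inequality, this proves convergence to the stated profile.

Now let $0<x_s<1$ and $m-x_sL=O(\sqrt L)$. Then $a_m\to(1+\theta)/2$, and (C2) gives

$$
\ln\frac{Z_m}{\max_nZ_n}=-\frac{(m-x_sL)^2}{2\sigma^2L}+o(1).
$$

The factor $Q_m(M=m)$ is the probability that two independent walks, read outwards from $m$, both stay positive. All their steps have means bounded below by a positive constant, because $a_m,b_m\to(1+\theta)/2<\frac12$.

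By Chernoff's bound, the probability that either walk is negative at some time after step $n$ tends to zero as $n\to\infty$, uniformly in $L$. The laws of the first $n$ steps converge as $L\to\infty$, uniformly in this range of $m$. Hence $Q_m(M=m)$ converges uniformly to a constant. The constant is positive, since a walk with positive drift has a positive probability of staying positive.

The remaining values of $m$ are controlled by (C3). Thus $(M-x_sL)/(\sigma\sqrt L)$ converges to a standard Gaussian variable, and (19) gives (27).
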